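\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ve{\varepsilon}
\def\Log{\operatorname{Log}}

\title[A short proof for $\ell_p\to\ell_q$ norms of iid matrices]{A short proof of the two-sided bound for $\ell_p\to\ell_q$ norms of random matrices with iid entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B20; Secondary 60E15, 46B09}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lata{\l}a and Strzelecka that determines the expected norm from $\ell_p^n$ to $\ell_q^m$ of a matrix with iid centered entries satisfying $\|X_{i,j}\|_{2\rho}\le\alpha\|X_{i,j}\|_\rho$ for all $\rho\ge1$. The estimate is two-sided, holds for all $p,q\in[1,\infty]$, and its constants depend only on $\alpha$. One argument, based on Clarkson's inequality and two union bounds, gives the upper bound for all exponents. Its main step is an estimate with absolute constants for arbitrary matrices with independent rows.
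\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Consider a random matrix $X=(X_{i,j})_{i\le m,j\le n}$ with rows $X_1,\ldots,X_m\in\er^n$. When the entries are iid and centered, Seginer's theorem \cite{Seginer} describes the expected spectral norm of $X$ through the Euclidean lengths of its rows and columns. This note concerns the more general norms
\[
\|X\|_{\ell_p^n\to\ell_q^m}=\sup_{t\in B_p^n}\|Xt\|_q
=\sup_{t\in B_p^n}\bigl\|(\langle X_i,t\rangle)_{i\le m}\bigr\|_q,\qquad p,q\in[1,\infty].
\]
Here $B_p^n$ is the unit ball of $\ell_p^n$. For a vector, random or not, $\|\cdot\|_\rho$ is the $\ell_\rho$-norm, and for a real random variable it is the $L_\rho$-norm. We write $\rho^*$ for the exponent conjugate to $\rho$, and put $\Log n=1\vee\ln n$ and $[n]=\{1,\ldots,n\}$. The symbols $\lesssim_\alpha$ and $\sim_\alpha$ stand for one-sided and two-sided estimates with constants depending only on $\alpha$.

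For Gaussian entries the order of $\Ex\|X\|_{\ell_p^n\to\ell_q^m}$ follows from Chevet's inequality \cite{Ch}. The study of bounded entries goes back to Bennett, Goodman, and Newman \cite{BGN}. Lata{\l}a and Strzelecka \cite{LSiid} found the order, uniformly in $p$ and $q$, for all centered iid entries that are \emph{$\alpha$-regular} for some $\alpha\ge 1$, meaning that
\begin{equation}
\label{alphareg}
\|X_{i,j}\|_{2\rho}\le\alpha\|X_{i,j}\|_\rho\quad\text{for all }\rho\ge1.
\end{equation}
To state their result, let $Y_1,Y_2,\ldots$ be independent copies of $X_{1,1}$ and set
\[
M_{p,n}(\rho)=\sup_{t\in B_p^n}\Bigl\|\sum_{j=1}^nt_jY_j\Bigr\|_\rho .
\]

\begin{thm}[{\cite[Theorem 1]{LSiid}}]
\label{thm:main}
If $(X_{i,j})_{i\le m,j\le n}$ are iid, centered, and satisfy \eqref{alphareg}, then for all $p,q\in[1,\infty]$,
\[
\Ex\|X\|_{\ell_p^n\to\ell_q^m}\sim_\alpha
m^{1/q}M_{p,n}(q\wedge\Log m)+n^{1/p^*}M_{q^*,m}(p^*\wedge\Log n).
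\]
\end{thm}

The difficult half is the upper bound. In \cite{LSiid} it is proved separately in six ranges of $(p,q)$, several of which are divided further. That proof combines nets and interpolation with three substantial results: Chevet's inequality, Lata{\l}a's bound for the spectral norm \cite{La}, and the comparison of weak and strong moments \cite{LS}. We know of no other proof. Recent work on structured matrices \cite{LSGauss,PT} gives constants that depend on $p$ and $q$, and the extensions of Seginer's theorem to tensors \cite{LP,LL} concern Euclidean norms.

Our proof uses none of these results and treats all exponents together. The only tools we quote are textbook inequalities, including those of Clarkson and of Paley and Zygmund. The main step is the following estimate, in which the coordinates of a row may be arbitrarily dependent.

\begin{thm}
\label{thm:rows}
Let $2\le a\le q<\infty$, let $T\subset\er^n$ be a compact convex set containing $0$, and let $X$ be a random matrix with independent rows $X_1,\ldots,X_m$. Then
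\[
\Ex\sup_{t\in T}\|Xt\|_q\le
8m^{1/q}\max_{i\le m}\sup_{t\in T}\|\langle X_i,t\rangle\|_{12q}
+12\sup_{t\in T}\|t\|_{a^*}\,\Ex\max_{i\le m}\|X_i\|_a .
\]
\end{thm}

After a few exceptionally large entries are removed from each row, Theorem~\ref{thm:rows} yields a bound for iid entries that requires no regularity.

\begin{prop}
\label{prop:iid}
If $(X_{i,j})_{i\le m,j\le n}$ are iid and symmetric and $p^*\vee2\le q<\infty$, then
\[
\Ex\|X\|_{\ell_p^n\to\ell_q^m}\le10\,m^{1/q}M_{p,n}(12q)+24\,n^{1/p^*}\|X_{1,1}\|_{4(p^*\vee2)} .
\]
\end{prop}

Condition \eqref{alphareg} then serves only to lower the orders of these moments by a constant factor.

Estimates of the shape of Theorem~\ref{thm:rows} have a long history. Gu\'edon and Rudelson \cite{GR} treated uniformly convex bodies by majorizing measures, at the cost of a logarithmic factor, and their inequality was applied to $\ell_p\to\ell_q$ norms in \cite{GHLP}. For the Euclidean ball, Vershynin \cite[Theorem 1.2]{V} removed the logarithm when $q>2$, assuming $4q$ moments and with a constant depending on $q$. Tikhomirov \cite{T} covered $q=2$ for isotropic rows. These Euclidean results need fewer moments than ours. Vershynin's argument is the closest to the one below: he also replaces $t$ by a vector that is built from some of the rows and is independent of the others.

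Our construction of such vectors comes from learning theory. Lemma~\ref{lem:nested} is a version of the mistake bound for the online maximum margin algorithm \cite{LiLong}, a relative of the perceptron bound \cite{Nov}; see \cite{Gen} for $\ell_p$ analogues of the latter. Combining a mistake bound with a union bound is the idea of sample compression \cite{LW,GHW}. What we add is to run the algorithm once through all dyadic levels of $Xt$, from the top down. The levels then share a single mistake bound, so no logarithm is lost and the constants do not depend on $a$ or $q$.

Section~\ref{sect:prelim} contains a moment comparison and two standard reductions. The lower bound of Theorem~\ref{thm:main} is proved in Section~\ref{sect:lower}. These two sections follow \cite{LSiid} in substance and are included for completeness. Section~\ref{sect:upper} contains the proofs of Theorem~\ref{thm:rows}, Proposition~\ref{prop:iid}, and the upper bound of Theorem~\ref{thm:main}.

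\section{Regular random variables and first reductions}
\label{sect:prelim}

Regularity passes to linear combinations. This is known \cite[Lemma 4.1]{LS}, and we give a direct proof of the case we need.

\begin{lem}
\label{lem:reg}
Let $Y_1,\ldots,Y_n$ be iid, symmetric, and $\alpha$-regular, let $t\in\er^n$, and put $S=\sum_jt_jY_j$. Then $\|S\|_{2\rho}\le\kappa\|S\|_\rho$ for all $\rho\ge1$, where $\kappa=(2\alpha^2)^3$.
\end{lem}

\begin{proof}
For an integer $N\ge1$, symmetry gives
\[
\Ex S^{2N}=(2N)!\sum_{|k|=N}\prod_{j=1}^n\frac{t_j^{2k_j}\Ex Y_1^{2k_j}}{(2k_j)!},
\]
where $k$ runs over multi-indices and $|k|=\sum_j k_j$. A multi-index with $|k|=2N$ has an even number of odd coordinates. Hence we can write $k=k'+k''$ with $|k'|=|k''|=N$ and $|k_j'-k_j''|\le1$ for all $j$. Then $(2k_j)!\ge(2k_j')!\,(2k_j'')!$ and
\[
\Ex Y_1^{2k_j}\le\alpha^{4k_j}\,\Ex Y_1^{2k_j'}\,\Ex Y_1^{2k_j''}.
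\]
The last bound is trivial if $k_j'\wedge k_j''=0$. Otherwise it follows from $k_j\le4(k_j'\wedge k_j'')$ and two applications of \eqref{alphareg}. Different $k$ give different pairs $(k',k'')$, so
\[
\Ex S^{4N}\le\binom{4N}{2N}\alpha^{8N}(\Ex S^{2N})^2,
\qquad\text{and therefore}\qquad
\|S\|_{4N}\le2\alpha^2\|S\|_{2N}.
\]
If $\rho\ge2$, choose $N$ with $2N\le\rho\le4N$ to get $\|S\|_{2\rho}\le\|S\|_{8N}\le(2\alpha^2)^2\|S\|_\rho$. If $\rho\le2$, H\"older's inequality gives $\|S\|_4\le2\alpha^2\|S\|_2\le2\alpha^2\|S\|_1^{1/3}\|S\|_4^{2/3}$. Thus $\|S\|_{2\rho}\le\|S\|_4\le\kappa\|S\|_1\le\kappa\|S\|_\rho$.
\end{proof}

\begin{rem}
\label{rem:reductions}
In proving Theorem~\ref{thm:main} we may assume that
\begin{equation}
\label{eq:wlog}
\text{the entries are symmetric},\qquad q\le\Log m,\qquad p^*\le\Log n.
\end{equation}
Indeed, let $\widetilde X$ be an independent copy of $X$. For each seminorm $F$ on matrices and each $\rho\ge1$, Jensen's inequality and the triangle inequality give
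\[
\|F(X)\|_\rho\le\|F(X-\widetilde X)\|_\rho\le2\|F(X)\|_\rho.
\]
So the entries of $X-\widetilde X$ are symmetric and $2\alpha$-regular, and passing to this matrix changes each side of the assertion by a factor of at most $2$.

Next, let $q_0=q\wedge\Log m$, so that $1\le m^{1/q_0-1/q}\le e$. The norms of $\ell_q^m$ and $\ell_{q_0}^m$ agree up to a factor $e$, and so do their duals. Hence replacing $q$ by $q_0$ changes each side by a factor of at most $e$. The same applies to $p^*$ and $p^*\wedge\Log n$.

Under \eqref{eq:wlog} the assertion reads
\begin{equation}
\label{eq:goal}
\Ex\|X\|_{\ell_p^n\to\ell_q^m}\sim_\alpha m^{1/q}M_{p,n}(q)+n^{1/p^*}M_{q^*,m}(p^*).
\end{equation}
Transposing $X$ and replacing $(p,q)$ by $(q^*,p^*)$ preserves \eqref{eq:wlog} and the left-hand side of \eqref{eq:goal}, and exchanges the two terms on the right.
\end{rem}

\section{Lower bound}
\label{sect:lower}

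\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Assume \eqref{eq:wlog}. By transposition it is enough to bound the norm from below by the first term in \eqref{eq:goal}. Fix $t\in B_p^n$, take $\kappa$ from Lemma~\ref{lem:reg}, and put
\[
Z_i=\langle X_i,t\rangle,\qquad \rho=1\vee\frac{q}{2\ln\kappa}\le q,\qquad V=\sum_{i=1}^m|Z_i|^\rho .
\]
We claim that $\Ex V^{1/\rho}\ge\frac1{16}(\Ex V)^{1/\rho}$. This is clear if $\rho=1$. If $\rho>1$, then $1<q\le\ln m$, so $\kappa^{2\rho}=e^q\le m$ and
\[
\Ex V^2\le(\Ex V)^2+m\Ex|Z_1|^{2\rho}\le(\Ex V)^2+m\kappa^{2\rho}(\Ex|Z_1|^\rho)^2\le2(\Ex V)^2.
\]
The Paley--Zygmund inequality gives $\Pr(V\ge\frac12\Ex V)\ge\frac18$, which proves the claim. By H\"older's inequality, the claim, and Lemma~\ref{lem:reg},
\[
\Ex\|X\|_{\ell_p^n\to\ell_q^m}\ge\Ex\|Xt\|_q\ge m^{1/q-1/\rho}\,\Ex V^{1/\rho}
\ge\tfrac1{16}m^{1/q}\|Z_1\|_\rho\gtrsim_\alpha m^{1/q}\|Z_1\|_q .
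\]
Now take the supremum over $t$.
\end{proof}

\section{Upper bound}
\label{sect:upper}

\subsection{Outline of the proof}

To prove Theorem~\ref{thm:rows} we list the large coordinates of $Xt$, from the highest dyadic level down, and try to predict each one from the previous rows. The predictor is the shortest vector in $T$ that is consistent with the levels and signs listed so far. A failed prediction forces the predictor to move, and uniform convexity limits its total movement. A successful prediction means that a row is large in a direction independent of it, which is unlikely. A union bound shows that failures account for a fixed proportion of $\sum_i|\langle X_i,t\rangle|^q$ over the listed rows.

For iid entries the longest row may be too long to use Theorem~\ref{thm:rows} directly. We therefore first split each row into a part of deterministically bounded length and a remainder, which is handled by H\"older's inequality.

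\subsection{Tools}

Clarkson's inequality \cite[Theorem 2]{Cl} states that for $2\le a<\infty$ and $x,y\in\er^n$,
\begin{equation}
\label{eq:Clarkson}
\Bigl\|\frac{x+y}2\Bigr\|_{a^*}^a+\Bigl\|\frac{x-y}2\Bigr\|_{a^*}^a
\le\Bigl(\frac{\|x\|_{a^*}^{a^*}+\|y\|_{a^*}^{a^*}}2\Bigr)^{a-1}
\le\max\{\|x\|_{a^*},\|y\|_{a^*}\}^a .
\end{equation}
In particular, a nonempty compact convex set has a unique point of least $\ell_{a^*}$-norm.

\begin{lem}
\label{lem:nested}
Let $2\le a\le q<\infty$, let $K_0\supset K_1\supset\dots\supset K_N$ be nonempty compact convex subsets of $DB_{a^*}^n$, and let $v_k$ be the point of least $\ell_{a^*}$-norm in $K_k$. Then
\[
\sum_{k=1}^N\|v_k-v_{k-1}\|_{a^*}^q\le(2D)^q.
\]
\end{lem}

\begin{proof}
Both $v_k$ and $(v_k+v_{k-1})/2$ lie in $K_{k-1}$, so their norms are at least $\|v_{k-1}\|_{a^*}$. By \eqref{eq:Clarkson},
\[
2^{-a}\|v_k-v_{k-1}\|_{a^*}^a\le\|v_k\|_{a^*}^a-\|v_{k-1}\|_{a^*}^a .
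\]
Summing over $k$ gives the assertion for $q=a$. The general case follows because $\|\cdot\|_q\le\|\cdot\|_a$.
\end{proof}

The second lemma splits a row. It takes the place of the comparison of weak and strong moments. The proof combines a familiar union bound for order statistics (cf.\ \cite[Lemma 3.2]{V}) with the usual way of bounding moments of sums from below (cf.\ \cite{GK}).

\begin{lem}
\label{lem:split}
Let $Y=(Y_1,\ldots,Y_n)$ have iid symmetric coordinates, distributed as $X_{1,1}$. There is a decomposition $Y=Y'+Y''$, where $Y'$ and $Y''$ are Borel functions of $Y$, such that for all $a,q\in[1,\infty)$, $p\in[1,\infty]$, and $t\in\er^n$,
\begin{enumerate}
\item[(i)] $\|\langle Y',t\rangle\|_q\le\|\langle Y,t\rangle\|_q$,
\item[(ii)] $\|Y'\|_a\le(4n)^{1/a}\|Y_1\|_{4a}$,
\item[(iii)] $\Ex\|Y''\|_{p^*}^q\le3M_{p,n}(4q)^q$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $G(x)=\Pr(|Y_1|\ge x)$, $U_j=G(|Y_j|)$, and $\delta_k=(k/(4n))^2$. The $U_j$ are independent and satisfy $\Pr(U_j\le u)\le u$ for $u\ge0$. Call a set $I\subset[n]$ \emph{rare} if $U_j\le\delta_{|I|}$ for all $j\in I$. Since $\delta_k$ increases with $k$, the union $J$ of all rare sets is rare. Define $Y''=(Y_j1_{\{j\in J\}})_{j\le n}$ and $Y'=Y-Y''$.

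(i) The set $J$ depends only on $(|Y_j|)_{j\le n}$, so $Y'-Y''$ has the same law as $Y$. The claim follows because $Y'$ is the average of these two vectors.

(ii) Let $x_1\ge x_2\ge\dots$ be the numbers $|Y_j|$, $j\notin J$. We have $G(x_k)>\delta_k$, since otherwise the indices of $x_1,\ldots,x_k$ would form a rare set disjoint from $J$. Chebyshev's inequality gives $x_k^{4a}\delta_k\le\Ex|Y_1|^{4a}$, so
\[
\|Y'\|_a^a\le\|Y_1\|_{4a}^a\sum_{k=1}^n\sqrt{4n/k}\le4n\|Y_1\|_{4a}^a .
\]

(iii) Let $y\in\er^n$ be a deterministic vector supported in a set $I$. Choose $t\in B_p^n$, nonnegative and supported in $I$, with $\sum_jt_j|y_j|=\|y\|_{p^*}$. If $Y_j\ge|y_j|$ for all $j\in I$, then $\langle Y,t\rangle\ge\|y\|_{p^*}$. Hence
\[
\|y\|_{p^*}^{4q}\prod_{j\in I}\frac{G(|y_j|)}2\le\Ex|\langle Y,t\rangle|^{4q}\le M_{p,n}(4q)^{4q}.
\]
We apply this inequality to each realization of $Y''$, with $I=J$, and get almost surely
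\[
\|Y''\|_{p^*}^q\le M_{p,n}(4q)^q\prod_{j\in J}(2/U_j)^{1/4}.
\]
Since $U_1$ stochastically dominates a uniform variable on $[0,1]$, for $1\le k\le n$ we have
\[
\Ex(2/U_1)^{1/4}1_{\{U_1\le\delta_k\}}\le\int_0^{\delta_k}(2/u)^{1/4}\,du
=\frac{2^{1/4}}6\Bigl(\frac kn\Bigr)^{3/2}\le\frac k{5n}.
\]
The set $J$ is rare, so summing over its possible values gives
\[
\Ex\prod_{j\in J}(2/U_j)^{1/4}\le1+\sum_{k=1}^n\binom nk\Bigl(\frac k{5n}\Bigr)^k
\le\sum_{k=0}^\infty\Bigl(\frac e5\Bigr)^k\le3.\qedhere
\]
\end{proof}

\subsection{Matrices with independent rows}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Put $D=\sup_{t\in T}\|t\|_{a^*}$ and $R=\max_i\|X_i\|_a$. The assertion is trivial if $\max_i\sup_{t\in T}\|\langle X_i,t\rangle\|_{12q}$ is $0$ or $\infty$, so by homogeneity we assume that this quantity equals $1$. Then
\begin{equation}
\label{eq:tail}
\Pr\bigl(|\langle X_i,v\rangle|>2^l\bigr)\le2^{-12ql}\qquad\text{for all }i\le m,\ v\in T,\ l\ge1.
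\end{equation}

\smallskip
\textbf{Step 1. Patterns.}
A \emph{pattern} is a nonempty deterministic sequence $(i_k,\ve_k,l_k)_{k\le N}$ of distinct indices $i_k\in[m]$, signs $\ve_k\in\{-1,1\}$, and integer \emph{levels} $l_1\ge\dots\ge l_N\ge1$, such that
\begin{itemize}
\item indices with the same level are listed in increasing order, and
\item each level $l$ that occurs does so at least $4^{-ql}m$ times.
\end{itemize}
Its \emph{weight} is $W=\sum_kl_k\ge N$.

For a given weight $W$ there are at most $2^W$ choices of the sequence of levels. If level $l$ occurs $N_l$ times, then the number of choices of indices and signs is at most
\[
\prod_{l\colon N_l>0}2^{N_l}\binom m{N_l}\le\prod_{l\colon N_l>0}\bigl(2e\,4^{ql}\bigr)^{N_l}\le(2e\,4^q)^W .
\]
So there are at most $(4e\,4^q)^W$ patterns of weight $W$.

Given a pattern, define for $0\le k\le N$ the decreasing random convex sets
\[
K_k=\bigl\{v\in T\colon\ \ve_j\langle X_{i_j},v\rangle\ge2^{l_j+1}\text{ for all }j\le k\bigr\}.
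\]
Let $v_k$ be the point of least $\ell_{a^*}$-norm in $K_k$, with $v_k=0$ if $K_k$ is empty. Thus $v_k\in T$, and $v_k$ is a Borel function\footnote{The set of rows for which $K_k\ne\emptyset$ is closed. On it, $v_k$ is the limit as $\lambda\to\infty$ of the unique minimizer over $T$ of $\|v\|_{a^*}^2+\lambda\sum_{j\le k}(2^{l_j+1}-\ve_j\langle X_{i_j},v\rangle)_+$. This minimizer depends continuously on the rows.} of $X_{i_1},\ldots,X_{i_k}$. Call $k\in[N]$ a \emph{hit} if $|\langle X_{i_k},v_{k-1}\rangle|>2^{l_k}$, and a \emph{miss} otherwise. Call the pattern \emph{bad} if $\sum_{k\text{ hit}}l_k>W/2$.

\smallskip
\textbf{Step 2. Heavy patterns are unlikely to be bad.}
Fix a pattern of weight $W$. The row $X_{i_k}$ is independent of $X_{i_1},\ldots,X_{i_{k-1}}$. By \eqref{eq:tail}, the conditional probability that $k$ is a hit, given these rows, is at most $2^{-12ql_k}$. Hence a fixed set $H\subset[N]$ with $\sum_{k\in H}l_k>W/2$ consists of hits with probability at most $2^{-6qW}$. There are at most $2^W$ such sets. Since $q\ge2$, Step 1 gives
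\[
\Pr(\text{some pattern of weight $W$ is bad})\le\bigl(4e\,4^q\cdot2\cdot2^{-6q}\bigr)^W\le(e/32)^W\le8^{-W}.
\]
Let $\Lambda$ be the supremum of the weights of bad patterns, with $\Lambda=0$ if there are none. Then $\Lambda$ is almost surely finite and
\begin{equation}
\label{eq:Lambda}
\Ex2^\Lambda\le1+\sum_{W\ge1}2^W8^{-W}=\frac43 .
\end{equation}

\smallskip
\textbf{Step 3. A deterministic bound.}
Fix a realization of $X$ with $\Lambda<\infty$, and fix $t\in T$. For integers $l>\Lambda$ put
\[
I_l=\bigl\{i\le m\colon\ 2^{l+1}<|\langle X_i,t\rangle|\le2^{l+2}\bigr\}.
\]
Indices outside all the sets $I_l$ contribute at most $4^q2^{q\Lambda}m$ to $\|Xt\|_q^q$. The sets with $|I_l|<4^{-ql}m$ contribute at most $4^qm\sum_{l\ge1}2^{-ql}\le4^qm$ in total. The remaining indices, if there are any, form a pattern $(i_k,\ve_k,l_k)_{k\le N}$, where $i_k\in I_{l_k}$ and $\ve_k$ is the sign of $\langle X_{i_k},t\rangle$. If there are none, put $N=0$. In either case,
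\begin{equation}
\label{eq:three}
\|Xt\|_q^q\le4^q\Bigl(2\cdot2^{q\Lambda}m+\sum_{k\le N}2^{ql_k}\Bigr).
\end{equation}

For this pattern every $K_k$ contains $t$, so it is nonempty. If $k$ is a miss, then
\[
2^{l_k}\le\ve_k\langle X_{i_k},v_k-v_{k-1}\rangle\le R\|v_k-v_{k-1}\|_{a^*}.
\]
Lemma~\ref{lem:nested} therefore yields
\begin{equation}
\label{eq:misses}
\sum_{k\text{ miss}}2^{ql_k}\le(2DR)^q .
\end{equation}

For each $l\ge1$, the terms with $l_k\ge l$ form an initial segment of the pattern. If this segment is nonempty, it is itself a pattern, and its hits and misses are those of the full pattern. Its weight exceeds $\Lambda$, because all its levels do, so it is not bad. Thus
\[
\sum_{k\colon l_k\ge l}l_k\le2\sum_{k\text{ miss}\colon l_k\ge l}l_k\qquad\text{for all }l\ge1 .
\]
Put $c_0=0$ and $c_l=2^{ql}/l$ for $l\ge1$; this sequence is increasing. We multiply the last inequality by $c_l-c_{l-1}$, sum over $l\ge1$, and use \eqref{eq:misses} to obtain
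\[
\sum_{k\le N}2^{ql_k}\le2\sum_{k\text{ miss}}2^{ql_k}\le2(2DR)^q .
\]
Together with \eqref{eq:three} and $4\cdot2^{1/q}\le6$, this gives
\[
\|Xt\|_q\le6\cdot2^\Lambda m^{1/q}+12DR .
\]
The right-hand side does not depend on $t$, so \eqref{eq:Lambda} completes the proof.
\end{proof}

\subsection{Matrices with iid entries}

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
Apply Lemma~\ref{lem:split} to each row to write $X=X'+X''$. The rows of $X'$ are independent. Put $a=p^*\vee2\le q$, so that $\sup_{t\in B_p^n}\|t\|_{a^*}=n^{1/p^*-1/a}$. Theorem~\ref{thm:rows} with $T=B_p^n$ and parts (i) and (ii) of the lemma give
\begin{align*}
\Ex\|X'\|_{\ell_p^n\to\ell_q^m}
&\le8m^{1/q}M_{p,n}(12q)+12n^{1/p^*-1/a}(4n)^{1/a}\|X_{1,1}\|_{4a}\\
&\le8m^{1/q}M_{p,n}(12q)+24n^{1/p^*}\|X_{1,1}\|_{4a}.
\end{align*}
By H\"older's inequality in each row, Jensen's inequality, and part (iii),
\[
\Ex\|X''\|_{\ell_p^n\to\ell_q^m}\le\Bigl(\sum_{i=1}^m\Ex\|X_i''\|_{p^*}^q\Bigr)^{1/q}
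\le(3m)^{1/q}M_{p,n}(4q)\le2m^{1/q}M_{p,n}(12q).
\]
Adding the two estimates proves the assertion.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Remark~\ref{rem:reductions} we may assume \eqref{eq:wlog} and, after transposing if necessary, that $p^*\le q$. Put $b=q\vee2$. We use H\"older's inequality, Proposition~\ref{prop:iid} with $b$ in place of $q$, and then Lemma~\ref{lem:reg} and \eqref{alphareg}:
\begin{align*}
\Ex\|X\|_{\ell_p^n\to\ell_q^m}
&\le m^{1/q-1/b}\,\Ex\|X\|_{\ell_p^n\to\ell_b^m}\\
&\le10m^{1/q}M_{p,n}(24q)+24n^{1/p^*}m^{1/q-1/b}\|X_{1,1}\|_{8p^*}\\
&\lesssim_\alpha m^{1/q}M_{p,n}(q)+n^{1/p^*}m^{1/q-1/b}\|X_{1,1}\|_{p^*}.
\end{align*}
It remains to check that $m^{1/q-1/b}\|X_{1,1}\|_{p^*}\lesssim_\alpha M_{q^*,m}(p^*)$. For $q\ge2$ this follows by testing the supremum on a coordinate vector. For $q<2$ we have $p^*<2$, and we test it on $m^{-1/q^*}(1,\ldots,1)$. By Lemma~\ref{lem:reg},
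\[
M_{q^*,m}(p^*)\ge\kappa^{-1}m^{-1/q^*}\Bigl\|\sum_{i=1}^mX_{i,1}\Bigr\|_2
=\kappa^{-1}m^{1/q-1/2}\|X_{1,1}\|_2\ge\kappa^{-1}m^{1/q-1/2}\|X_{1,1}\|_{p^*}.
\]
This proves the upper bound in \eqref{eq:goal}.
\end{proof}

\end{document}
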